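\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{question}[theorem]{Question}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}[lettertheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ab}{ab}
\numberwithin{equation}{section}

\begin{document}

\title{A Boone--Higman--Thompson theorem with two relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated group has solvable word problem if and only if it embeds in a group with two generators and two relators in such a way that it survives intact in every non-trivial quotient. Neither number can be lowered. More generally, we determine exactly which families of normal subgroups of a free group arise by pulling back the proper normal subgroups of a two-generator two-relator group: they are the families defined by a recursively enumerable set of Horn clauses. As an application we get a non-trivial two-relator group all of whose non-trivial quotients are non-sofic, have unsolvable word problem, and contain every finite group.
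\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A theorem of Boone, Higman, and Thompson \cite{BH74,Tho80} characterizes the finitely generated groups with solvable word problem as those that embed in a finitely generated simple subgroup of a finitely presented group. In their paper on abstract twisted Brin--Thompson groups, Fournier-Facio, Wu, and Zaremsky recast this as a statement about quotients \cite[Proposition~A.4]{FFWZ}: a finitely generated group $\Gamma$ has solvable word problem exactly when it lies in a finitely presented group $P$ whose proper normal subgroups all meet $\Gamma$ trivially. The Boone--Higman conjecture, that $P$ can even be taken simple, has since been proved by OpenAI \cite{Ope26}.

None of these statements bounds the size of a presentation of $P$. The goal of this paper is to prove the characterization from \cite{FFWZ} with the smallest possible presentation, and to describe completely what the quotients of such a small presentation can be made to do.

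\subsection{The word problem}

All of our examples have the form
\begin{equation}\label{eq:PW}
P_W=\langle a,q\mid q^{-2}a^2q^2=a^3,\ \ q^2=(Wq)^3\rangle,
\end{equation}
where $W$ is a word in $a^{\pm1}$ and $q^{\pm2}$. In particular they are all one-relator quotients of a single one-relator group.

\begin{lettertheorem}\label{thrm:wp}
A finitely generated group $\Gamma$ has solvable word problem if and only if it embeds in a group $P$ with two generators and two relators such that every proper normal subgroup of $P$ meets $\Gamma$ trivially.
\end{lettertheorem}

This is optimal. If $P$ has one generator then $\Gamma$ is cyclic. If $P$ has more generators than relators then it surjects onto both $\Z/2$ and $\Z/3$, so $\Gamma$ is trivial.

\subsection{Traces}

Theorem~\ref{thrm:wp} is a special case of a classification, for which we need two definitions.

\begin{definition}[Trace]
Let $\varphi\colon G\to P$ be a homomorphism. A \emph{trace} of $\varphi$ is a subgroup of the form $\varphi^{-1}(M)$, for $M$ a proper normal subgroup of $P$. Write $\Tr(\varphi)$ for the set of traces.
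\end{definition}

Thus $\Tr(\varphi)$ records all the possible images of $G$ in non-trivial quotients of $P$.

\begin{definition}[Horn clause]
Let $F$ be a finitely generated free group. A \emph{Horn clause} is an expression $(w_1,\dots,w_k\Rightarrow w)$ or $(w_1,\dots,w_k\Rightarrow\bot)$, with $k\ge0$ and $w_i,w\in F$. A normal subgroup $N$ of $F$ \emph{satisfies} the former if it contains $w$ or omits some $w_i$, and satisfies the latter if it omits some $w_i$. A set of clauses \emph{defines} the family of all normal subgroups satisfying each of them.
\end{definition}

\begin{lettertheorem}\label{thrm:horn}
Let $\cN$ be a family of normal subgroups of a finitely generated free group $F$. The following are equivalent.
\begin{enumerate}
\item $\cN=\Tr(\varphi)$ for a homomorphism $\varphi$ from $F$ to one of the groups $P_W$.
\item $\cN=\Tr(\varphi)$ for a homomorphism $\varphi$ from $F$ to a finitely presented group.
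\item $\cN$ is defined by a recursively enumerable set of Horn clauses.
\end{enumerate}
\end{lettertheorem}

Theorem~\ref{thrm:wp} is the case where $\cN$ has one element. For a different kind of example, the terms of the lower central series of $F$, together with the trivial subgroup, form a family as in item~(3). Hence some $P_W$ contains a copy of $F$ whose images in the non-trivial quotients of $P_W$ are precisely $F$ and its free nilpotent quotients.

The equivalence of (2) and (3) uses only classical ideas, familiar from the theory of existentially closed groups \cite{HS88}. The substance of Theorem~\ref{thrm:horn} is the passage to two relators, which is the following.

\begin{lettertheorem}\label{thrm:main}
Let $G$ be a finitely presented group and let $g\in G$. There exist a word $W$ and a homomorphism $\varphi\colon G\to P_W$ whose traces are precisely the normal subgroups of $G$ that do not contain $g$. In particular, if $g\ne1$ then $\varphi$ is injective and $\varphi(g)$ normally generates $P_W$.
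\end{lettertheorem}

Since consistent sets of clauses are easy to write down, we can force many properties on all the quotients at once.

\begin{lettercorollary}\label{cor:monster}
There is a non-trivial group $P$ with two generators and two relators such that every non-trivial quotient of $P$ is non-sofic, has unsolvable word problem, and contains every finite group. Every action of $P$ by homeomorphisms on a closed connected manifold is trivial.
\end{lettercorollary}

\subsection{Earlier work}

Borisov found a group with $12$ relators and unsolvable word problem \cite{Bor69}, and Kegel--Li--Ren lowered this to $9$ \cite{KLR26}. The closest work to ours is the recent preprint \cite{Two26}, which proves that some two-relator group contains every finitely presented group, and that triviality is undecidable for presentations with two generators and two relators. In particular, the bare fact that $G$ embeds in a two-relator group is not new, and we claim no priority for it, nor for the general idea of compressing relations inside a Baumslag--Solitar group. Our contribution is the exact control over all quotients, and the characterizations that follow from it. The proofs below do not use \cite{Two26}, though its methods may well be adaptable to give Theorem~\ref{thrm:wp}.

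With no bound on the number of relators, embeddings in which a given element normally generates appear in \cite[Lemma~A.2]{FFWZ} and, with property~(T) in addition, in work of Chatterji--Kassabov \cite{CK26}. A non-trivial finitely presented group all of whose non-trivial quotients have unsolvable word problem was constructed by Miller \cite{Mil81}.

We should stress that we fall short of a two-relator version of the Boone--Higman conjecture itself: we were not able to make $P$ simple, or even relatively simple in the sense of \cite{FFWZ}. See Question~\ref{quest:simple}. We make no use of \cite{Ope26}.

\subsection*{Outline}

In Section~\ref{sec:absorb} we show that, in the Baumslag--Solitar group $BS(2,3)$, making one element central can impose any finite number of commutator relations of a certain kind. In Section~\ref{sec:PW} we use this to analyze the groups $P_W$. In Section~\ref{sec:encode} we encode an arbitrary finitely presented group by such relations and prove Theorem~\ref{thrm:main}. In Section~\ref{sec:traces} we deduce the remaining results. Throughout, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

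\section{Absorbing relations}\label{sec:absorb}

In this section we work in the Baumslag--Solitar group \cite{BS62}
\[
B=\langle a,v\mid v^{-1}a^2v=a^3\rangle.
\]
Set $a_i=a^{v^i}$, so that $a_i^3=a_{i+1}^2$ for all $i\in\Z$. For $i\le j$ let $B_{[i,j]}=\langle a_i,\dots,a_j\rangle$, and let $K$ be the union of these subgroups. For all $i\le l\le j$ we have
\begin{equation}\label{eq:center}
a_i^{3^{j-i}}=a_l^{2^{l-i}3^{j-l}}=a_j^{2^{j-i}},
\end{equation}
so this element is central in $B_{[i,j]}$. We will repeatedly use that anything commuting with two coprime powers of an element commutes with that element.

\begin{lemma}\label{lem:central}
Let $W\in K$. In any quotient of $B$ where $W$ commutes with $v$, it is central.
\end{lemma}

\begin{proof}
Say $W\in B_{[-n,n]}$. By Equation~\eqref{eq:center}, $W$ commutes with $a^{6^n}$. The conjugates of $a^{6^n}$ by $v^n$ and $v^{-n}$ are $a^{9^n}$ and $a^{4^n}$. In the quotient $W$ commutes with both of these, and hence with $a$.
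\end{proof}

Now consider the trefoil group
\[
\Delta=\langle\alpha,\beta\mid\alpha^3=\beta^2\rangle.
\]
The element $\alpha^3=\beta^2$ is central, and the abelianization map $\ab\colon\Delta\to\Z$ sends $\alpha$ to $2$ and $\beta$ to $3$. We map $\Delta$ to $B$ via $\alpha\mapsto a_0$ and $\beta\mapsto a_1$, and use the same letters for elements of $\Delta$ and their images.

\begin{definition}[Mixed commutator]
A \emph{mixed commutator} is an element of $\Delta$ of the form $[\alpha^x,\beta^y]$, for $x,y\in\Delta$.
\end{definition}

\begin{lemma}\label{lem:mixed}
Let $r=[\alpha^x,\beta^y]$. In any quotient of $\Delta$ where $r$ commutes with both $\alpha^x$ and $\beta^y$, it is trivial.
\end{lemma}

\begin{proof}
In such a quotient $r^3=[(\alpha^x)^3,\beta^y]$ and $r^2=[\alpha^x,(\beta^y)^2]$. Both of these are trivial, since $(\alpha^x)^3=(\beta^y)^2$ is central.
\end{proof}

The next result is what keeps the number of relators down. The idea is to put one copy of $r$ far to the left of a given word and another copy far to the right. Each copy then supplies one of the two hypotheses of Lemma~\ref{lem:mixed}.

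\begin{proposition}[Absorption]\label{prop:absorb}
Let $\cR$ be a finite set of mixed commutators and let $w\in K$. There exists $W\in K$ such that the following hold.
\begin{enumerate}
\item In any quotient of $B$ where the elements of $\cR$ are trivial, $W=w$.
\item In any quotient of $B$ where $W$ is central, the elements of $\cR$ are trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on $|\cR|$, taking $W=w$ if $\cR$ is empty. Let $r=[\alpha^x,\beta^y]\in\cR$, and let $W'$ work for $\cR\setminus\{r\}$, say with $W'\in B_{[-n,n]}$. Define
\[
r_-=r^{y^{-1}v^{-n-1}}\in B_{[-n-1,-n]},\qquad r_+=r^{x^{-1}v^{n}}\in B_{[n,n+1]},\qquad W=r_-W'r_+.
\]
Item (1) is clear. Note that the conjugation taking $r$ to $r_-$ takes $\beta^y$ to $a_{-n}$, and the one taking $r$ to $r_+$ takes $\alpha^x$ to $a_n$.

For item (2), pass to a quotient where $W$ is central. Since $W'r_+\in B_{[-n,n+1]}$, it commutes with $a_{-n}^{3^{2n+1}}$ by Equation~\eqref{eq:center}, and hence so does $r_-$. But $r_-$ also commutes with $a_{-n}^2$, which is central in $B_{[-n-1,-n]}$. Thus $r_-$ commutes with $a_{-n}$, which means that $r$ commutes with $\beta^y$.

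Similarly, $r_-W'\in B_{[-n-1,n]}$ commutes with $a_n^{2^{2n+1}}$, and hence so does $r_+$. Since $r_+$ also commutes with $a_n^3$, it commutes with $a_n$, which means that $r$ commutes with $\alpha^x$.

Now Lemma~\ref{lem:mixed} gives $r=1$. Thus $W'=W$ is central, and the rest of $\cR$ is trivial by induction.
\end{proof}

\section{The two-relator groups}\label{sec:PW}

Every quotient of $B$ by elements of $K$ surjects onto $\Z$, and so is of no use for Theorem~\ref{thrm:wp}. The second relation in Equation~\eqref{eq:PW} is designed to fix this. It makes $W$ commute with $v=q^2$ without making $W$ trivial, and it collapses the whole group as soon as $W$ is killed.

\begin{proposition}\label{prop:PW}
Let $\cR$ be a finite set of mixed commutators and let $w\in[\Delta,\Delta]$. There exist a word $W$ and a homomorphism $\theta\colon\Delta\to P_W$ such that the following hold.
\begin{enumerate}
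\item $\theta$ kills $\cR$, and $\theta(w)$ commutes with $\theta(\Delta)$.
\item $\theta(w)$ normally generates $P_W$.
\item Let $\pi\colon\Delta\to D$ be a homomorphism that kills $\cR$ and sends $w$ to a central element of $D$ of infinite order. Then there is a homomorphism $\psi$ from $P_W$ to a group containing $D\times\Z$ such that $\psi\circ\theta=(\pi,\ab)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $W$ from Proposition~\ref{prop:absorb}, and write it as a word in $a$ and $v=q^2$. The first relation of $P_W$ gives a homomorphism $B\to P_W$, and we let $\theta$ be its composition with $\Delta\to B$.

In $P_W$ the element $v=q^2=(Wq)^3$ commutes with $q$ and with $Wq$, hence with $W$. By Lemma~\ref{lem:central}, $W$ is central in the image of $B$. By Proposition~\ref{prop:absorb}, $\theta$ kills $\cR$ and $W=\theta(w)$. This proves (1).

If we kill $W$, then the second relation becomes $q^2=q^3$, so $q=1$. The first relation then becomes $a^2=a^3$, so $a=1$. This proves (2).

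For (3), let $\bar\alpha$, $\bar\beta$, and $c$ be the images of $\alpha$, $\beta$, and $w$ under $(\pi,\ab)\colon\Delta\to D\times\Z$. Their second coordinates are $2$, $3$, and $0$, and $c$ is central of infinite order. Hence $\{\bar\alpha,c\}$ and $\{\bar\beta,c\}$ are bases of two copies of $\Z^2$, and we can form the HNN extension
\[
E=\langle D\times\Z,\ v\mid \bar\alpha^v=\bar\beta,\ c^v=c\rangle.
\]
Since $\bar\beta^2=\bar\alpha^3$, there is a homomorphism $B\to E$ with $a\mapsto\bar\alpha$ and $v\mapsto v$. On $\Delta$ it agrees with $(\pi,\ab)$, so it kills $\cR$ and sends $W$ to $c$. Note that $\{c,v\}$ is a basis of a copy of $\Z^2$ in $E$.

Next let $E'=\langle q,u\mid q^2=(uq)^3\rangle$, which is another trefoil group. Here $q^2$ is central of infinite order, and $u=(uq)q^{-1}$ has infinite order in $E'/\langle q^2\rangle\cong\Z/3*\Z/2$. Thus $\{u,q^2\}$ is also a basis of a copy of $\Z^2$. Form the amalgamated product of $E$ and $E'$ that identifies $c$ with $u$ and $v$ with $q^2$. It contains $D\times\Z$, and its elements $\bar\alpha$ and $q$ satisfy both relations of $P_W$. This defines $\psi$.
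\end{proof}

\section{Encoding a finitely presented group}\label{sec:encode}

In this section we prove Theorem~\ref{thrm:main}. Proposition~\ref{prop:PW} lets us kill many mixed commutators, but only lets us make one other element central. We will spend the mixed commutators on creating many commuting conjugates of one subgroup, so that this single element can carry a different relator in each conjugate. Merging relators that lie in commuting subgroups is a familiar way to shorten presentations; see for example \cite{GKKL11}. First we need two preliminary tools.

\subsection{Generators of orders two and three}

The first tool is a variant of Schupp's embeddings into quotients of $\Z/3*\Z/2$ \cite{Sch76}, in which we keep track of a central element.

\begin{cit}\cite[Theorem~V.11.2]{LS77}\label{cit:sc}
If a symmetrized subset of an amalgamated free product satisfies the small cancellation condition $C'(1/6)$, then each factor embeds in the quotient by the normal closure of that subset.
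\end{cit}

\begin{lemma}\label{lem:sharp}
For each $k$ there exist words $u_0,\dots,u_k$ in two letters with the following property. Let $L$ be a group generated by $l_1,\dots,l_k$, let $c\in L$ be central of infinite order, and let $x,y\in L$ have orders $3$ and $2$. Then $L$ embeds in
\[
L^\sharp=\langle L,t\mid [t,c]=1,\ t=u_0(x,y^t),\ l_i=u_i(x,y^t)\text{ for }1\le i\le k\rangle.
\]
\end{lemma}

Note that $L^\sharp$ is generated by $x$ and $y^t$, that $c$ is central in it, and that it is finitely presented if $L$ is.

\begin{proof}
Let $m=1000(k+1)$. For $0\le i\le k$ and $1\le j\le1000$ set $e_{ij}=m+1000i+j$, so these are distinct integers between $m$ and $2m$. Define
\[
u_i(x,b)=b\cdot\prod_{j=1}^{1000}\big((xb)^{e_{ij}}x^{-1}b\big)\cdot xb.
\]
Set $C=\langle c\rangle$ and $b=t^{-1}yt$. Then $L^\sharp$ is the quotient of $L*_C(C\times\langle t\rangle)$ by the relators $r_0=t^{-1}u_0(x,b)$ and $r_i=l_i^{-1}u_i(x,b)$ for $i\ge1$.

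First consider the images of the $r_i$ in the free product $(L/C)*\langle t\rangle$, where $x$ and $y$ still have orders $3$ and $2$. Each $u_i(x,b)$ is reduced as written. Cyclically reducing $r_i$ only affects a few syllables at the place where the two ends of $u_i$ meet, which we call the seam. Indeed, in $r_0$ three powers of $t$ merge into $t^{-1}$. For $i\ge1$, if $l_i\notin C$ then nothing happens, and if $l_i\in C$ then the two outer copies of $b$ cancel and two copies of $x$ merge into $x^{-1}$. In all cases the resulting cyclic word has at least $4000m$ syllables.

Call the subwords $x^{-1}b(xb)^{e_{ij}}x^{-1}$, for $j\ge2$, blocks. Each block has at most $8m+5$ syllables. Since the $e_{ij}$ are distinct and $x\ne x^{-1}$, a block has just one occurrence away from the seams among all the cyclic words $r_i^{\pm1}$. Any subword of the cyclic word $r_i$ with at least $400m$ syllables contains at least $40$ blocks. In any occurrence of this subword, one of these blocks avoids the seam, and so determines the position of the occurrence. We conclude that the cyclic words $r_i^{\pm1}$ are distinct, are not proper powers, and have no pieces with more than $400m+2$ syllables. In particular they satisfy $C'(1/6)$.

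Finally, $C$ is central in $L*_C(C\times\langle t\rangle)$, and the map to $(L/C)*\langle t\rangle$ preserves syllable length. It is also injective on the symmetrized set generated by the $r_i$, because the images of the $r_i^{\pm1}$ are pairwise non-conjugate and generate their own centralizers. Thus pieces map to pieces, $C'(1/6)$ holds in the amalgamated product, and Citation~\ref{cit:sc} applies.
\end{proof}

\subsection{Lifting to central extensions}

Our method only makes relators central, so we need a way to recover a group from a central extension. The following is modeled on the mitoses of Baumslag--Dyer--Heller \cite{BDH80}. Given a group $G$, let $\iota_1,\iota_2,\iota_3\colon G\to G^3$ be the inclusions of the factors. Let $A(G)$ be the HNN extension of $G^3$ with stable letters $d$ and $e$, and relations
\[
\iota_1(h)^d=\iota_1(h)\iota_2(h),\qquad\iota_3(h)^d=\iota_3(h),\qquad\iota_2(h)^e=\iota_2(h)\iota_3(h)\qquad(h\in G).
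\]
It contains $G^3$, and it is finitely presented if $G$ is.

\begin{lemma}\label{lem:lift}
Let $A(G)\to Q$ be a homomorphism and let $\widehat Q\to Q$ be a central extension. For $z\in A(G)$, write $\widetilde z$ for any lift to $\widehat Q$ of the image of $z$. Then
\[
\lambda\colon G\to\widehat Q,\qquad\lambda(h)=[\widetilde{\iota_2(h)},\widetilde e\,]
\]
is a homomorphism, and $\lambda(h)$ is a lift of the image of $\iota_3(h)$.
\end{lemma}

\begin{proof}
Commutators do not depend on the choice of lifts, and $[\iota_2(h),e]=\iota_3(h)$, which gives the last claim. Fix $h\in G$. The map $z\mapsto[\lambda(h),\widetilde z\,]$ is a homomorphism from the centralizer of $\iota_3(h)$ in $A(G)$ to the center of $\widehat Q$. For any $h'\in G$, this centralizer contains $\iota_1(h')$ and $d$, so the homomorphism kills $[\iota_1(h'),d]=\iota_2(h')$. In other words, $\lambda(h)$ commutes with $\widetilde{\iota_2(h')}$. Now the identity $[xy,z]=[x,z]^y[y,z]$ gives $\lambda(hh')=\lambda(h)\lambda(h')$.
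\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thrm:main}]
If $g=1$ then we take $W$ to be the empty word, so that $P_W$ is trivial and there are no traces. Now assume $g\ne1$, and call a normal subgroup $N$ of $G$ \emph{admissible} if $g\notin N$.

We will build several groups from $G/N$, for each admissible $N$, and we drop the subscript when $N=\{1\}$. Whenever we apply Lemma~\ref{lem:sharp}, we choose a generating tuple in the case $N=\{1\}$ and use its image for all other $N$. Since the words in that lemma only depend on the length of the tuple, each group with subscript $N$ is then naturally a quotient of the corresponding group without subscript.

\medskip

\emph{Step 1: A quotient of $\Delta$ containing $G$.} The element $[\iota_3(gN),s]$ has infinite order in the free product $A(G/N)*\langle s\rangle$, so we can form
\[
L_N=\langle c\rangle\times\Big(\big(A(G/N)*\langle s\rangle\big)*_{[\iota_3(gN),s]=xy}\langle x,y\mid x^3,y^2\rangle\Big),
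\]
where $s$ and $c$ have infinite order. Let $H_N=L_N^\sharp$. It contains $L_N$, and there is a surjection
\[
\eta_N\colon\Delta\to H_N,\qquad\alpha\mapsto x,\quad\beta\mapsto y^t.
\]
The group $H$ is finitely presented. Killing $xy$ kills $x$ and $y$, and hence all of $H$. Since $xy=[\iota_3(g),s]$, this shows that $H$ is perfect and is normally generated by $\iota_3(g)$.

Let $Q=(H/\langle c\rangle)\times\Z$, and let $R$ be the kernel of the map $\Delta\to Q$ induced by $(\eta,\ab)$. Thus $R\le[\Delta,\Delta]$ and $\eta(R)\le\langle c\rangle$. Since $H$ is perfect we have $\eta([\Delta,\Delta])=H$, so $\Delta\to Q$ is surjective and $\eta(R)=\langle c\rangle$. Since $Q$ is finitely presented, $R$ is the normal closure of finitely many elements $\rho_1,\dots,\rho_n$. Choose one more element $\rho_0\in R$ such that
\begin{equation}\label{eq:c}
\eta(\rho_0)\eta(\rho_1)\cdots\eta(\rho_n)=c.
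\end{equation}

The group $\widehat Q=\Delta/[R,\Delta]$ is a central extension of $Q$. Applying Lemma~\ref{lem:lift} to the map $A(G)\to H/\langle c\rangle\le Q$, we get a homomorphism $\lambda\colon G\to\widehat Q$. We record two facts about it.
\begin{itemize}
\item[(a)] The quotient of $\widehat Q$ by the normal closure of $\lambda(g)$ is abelian. Indeed, it is a central extension of $\Z$, because $\iota_3(g)$ normally generates $H$.
\item[(b)] The map $(\eta_N,\ab)\colon\Delta\to H_N\times\Z$ factors through $\widehat Q$, and sends $\lambda(h)$ to $(\iota_3(hN),0)$ for all $h\in G$. Indeed, it sends $R$ to the center, and it sends the two lifts in the definition of $\lambda(h)$ to $(\iota_2(hN),0)$ and $(e,0)$, up to powers of $c$.
\end{itemize}

\medskip

\emph{Step 2: Commuting copies.} Let $L'_N$ be the quotient of the wreath product $H_N\wr\Z/(n+1)$ obtained by identifying the $n+1$ copies of $c$. It contains pairwise commuting copies $H_N^{(0)},\dots,H_N^{(n)}$ of $H_N$, which share the element $c$, and $c$ is central of infinite order. Let $D_N=(L'_N)^\sharp$, where we use the copies of $x$ and $y^t$ in $H_N^{(0)}$ as the elements of orders $3$ and $2$, and call the new letter $t'$. We get a surjection
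\[
\pi_N\colon\Delta\to D_N,\qquad\alpha\mapsto x,\quad\beta\mapsto(y^t)^{t'}.
\]
Choose $\tau,\sigma\in\Delta$ such that $\pi(\tau)=(t')^{-1}$ and $\pi(\sigma)$ is the generator of $\Z/(n+1)$ conjugating each copy of $H$ to the next. For $0\le i\le n$ define an endomorphism
\[
\varepsilon_i\colon\Delta\to\Delta,\qquad\alpha\mapsto\alpha^{\sigma^i},\quad\beta\mapsto\beta^{\tau\sigma^i}.
\]
This is well defined since $\alpha^3=\beta^2$ is central. Note that $\varepsilon_i$ is $\varepsilon_0$ followed by conjugation by $\sigma^i$. For every admissible $N$, the map $\pi_N\circ\varepsilon_i$ is $\eta_N$ followed by the identification of $H_N$ with $H_N^{(i)}$.

Let $X=\{\alpha,\alpha^\beta\}$ and $Y=\{\beta,\beta^\alpha,\beta^{\alpha^2}\}$. Each of these sets generates a normal subgroup of $\Delta$ with cyclic quotient, so
\begin{equation}\label{eq:XY}
[\Delta,\Delta]\le\langle X\rangle\cap\langle Y\rangle.
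\end{equation}
Now set
\[
\cR=\{[\varepsilon_i(\xi),\varepsilon_j(\zeta)]\mid i\ne j,\ \xi\in X,\ \zeta\in Y\}\qquad\text{and}\qquad w=\varepsilon_0(\rho_0)\varepsilon_1(\rho_1)\cdots\varepsilon_n(\rho_n).
\]
Then $\cR$ is a finite set of mixed commutators and $w\in[\Delta,\Delta]$. Each $\pi_N$ kills $\cR$, and sends $w$ to $c$ by Equation~\eqref{eq:c}. Let $W$ and $\theta\colon\Delta\to P_W$ be given by Proposition~\ref{prop:PW}.

\medskip

\emph{Step 3: The homomorphism.} Write $\theta_i=\theta\circ\varepsilon_i$, and let $i\ne j$. Since $\theta$ kills $\cR$, the element $\theta_i(\alpha)$ commutes with $\theta_j(Y)$, and $\theta_i(\beta)$ commutes with $\theta_j(X)$. By Equation~\eqref{eq:XY}, the group $\theta_i(\Delta)$ therefore commutes with $\theta_j(\rho_j)$. It also commutes with the product $\theta(w)=\theta_0(\rho_0)\cdots\theta_n(\rho_n)$, and hence with the remaining factor $\theta_i(\rho_i)$. Conjugating by $\theta(\sigma)^{-i}$, we see that $\theta_0(\rho_i)$ is central in $\theta_0(\Delta)$, for every $i$. Thus $\theta_0$ kills $[R,\Delta]$, and induces a homomorphism $\widehat Q\to P_W$. Let
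\[
\varphi\colon G\to P_W
\]
be its composition with $\lambda$.

\medskip

\emph{Step 4: The traces.} Let $M$ be a normal subgroup of $P_W$ containing $\varphi(g)$. By (a), $M$ contains $\theta_0([\Delta,\Delta])$. It therefore contains each $\theta_i(\rho_i)$, and so it contains $\theta(w)$. By Proposition~\ref{prop:PW}(2) we get $M=P_W$. This shows that every trace is admissible.

Conversely, let $N$ be admissible. Proposition~\ref{prop:PW}(3) applies to $\pi_N$, and gives a homomorphism $\psi$ from $P_W$ to a group containing $D_N\times\Z$ such that $\psi\circ\theta=(\pi_N,\ab)$. Identifying $H_N$ with $H_N^{(0)}\le D_N$, we have $\psi\circ\theta_0=(\eta_N,\ab)$. By (b), $\psi(\varphi(h))=(\iota_3(hN),0)$ for all $h\in G$. Since $A(G/N)$ embeds in $H_N$, we conclude that $\varphi^{-1}(\ker\psi)=N$. Finally, $\ker\psi$ is proper because it omits $\varphi(g)$, so $N$ is a trace.
\end{proof}

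\section{Traces and the word problem}\label{sec:traces}

In this section we deduce the other results from the introduction. Recall that a homomorphism $G\to G'$ has the \emph{congruence extension property} if every normal subgroup of $G$ is the preimage of a normal subgroup of $G'$. The classical embedding theorems have this property, as we now check.

\begin{lemma}\label{lem:cep}
Let $G$ have a recursively enumerable presentation on countably many generators $x_1,x_2,\dots$. Then there is a homomorphism from $G$ to a finitely presented group with the congruence extension property.
\end{lemma}

\begin{proof}
First, following \cite{HNN49}, embed $G$ in the HNN extension
\[
\langle G*\langle b\rangle*\langle c\rangle,\ t\mid b^t=c,\ (b^{c^i})^t=x_ic^{b^i}\text{ for }i\ge1\rangle,
\]
which is recursively presented and generated by $b$ and $t$. The same construction applied to $G/N$ yields a quotient of this group containing $G/N$. We may therefore assume that $G=F/R$, with $F$ free of finite rank.

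Next we use Higman's rope trick \cite{Hig61}. The double $J=F*_RF$ is finitely generated and recursively presented, so by Higman's embedding theorem it lies in a finitely presented group $J'$. Let $f\colon J\to G$ be the quotient map on the first copy of $F$ and trivial on the second, and form the HNN extension
\[
G'=\langle J'\times G,\ s\mid(z,1)^s=(z,f(z))\text{ for }z\in J\rangle.
\]
The displayed relations are only needed for generators $z$ of $J$. The relations of $G$ are redundant, as we see by conjugating the two copies of an element of $R$ by $s$. Hence $G'$ is finitely presented. Again, replacing $G$ by $G/N$, while keeping $J$ and $J'$, yields a quotient of $G'$ containing $G/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:horn}]
It is clear that (1) implies (2). Assume (2), say with $\varphi\colon F\to P$. Let $\Sigma$ consist of all clauses $(w_1,\dots,w_k\Rightarrow w)$ such that $\varphi(w)$ lies in the normal closure of the $\varphi(w_i)$, together with all clauses $(w_1,\dots,w_k\Rightarrow\bot)$ such that the $\varphi(w_i)$ normally generate $P$. Since $P$ is finitely presented, $\Sigma$ is recursively enumerable. Every trace satisfies $\Sigma$. Conversely, if $N$ satisfies $\Sigma$, then the normal closure of $\varphi(N)$ has preimage $N$, and is proper since $P$ is finitely generated. This proves (3).

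Now assume that $\cN$ is defined by a recursively enumerable set of clauses $\Sigma$. We define a group $G$ as follows. Start with $F*\langle g\rangle$, for $g$ a new letter, and read $\bot$ as $g$. For each clause $(w_1,\dots,w_k\Rightarrow w)$ in $\Sigma$, add new generators $s_i,t_i,t_i'$ for $1\le i\le k$, and the relation
\begin{equation}\label{eq:clause}
w=\prod_{i=1}^k[w_i,s_i]^{t_i}[w_i,s_i]^{t_i'}.
\end{equation}
We claim that $\cN$ is the set of preimages in $F$ of normal subgroups of $G$ that omit $g$. Such a preimage clearly satisfies $\Sigma$.

Conversely, let $N\in\cN$. We must solve the equations \eqref{eq:clause} in a group containing $(F/N)*\langle g\rangle$. Different equations have different unknowns, so by taking an ascending union it is enough to solve one of them over a given overgroup $Q$ of $(F/N)*\langle g\rangle$. If all the $w_i$ lie in $N$, then so does $w$, and any values will do. Otherwise pick $i$ with $w_i\notin N$, and set $s_j=t_j=t_j'=1$ for $j\ne i$. In $Q*\langle s_i\rangle*\langle z\rangle$, the elements $[w_i,s_i]$, $wz$, and $z^{-1}$ all have infinite order. Two HNN extensions provide $t_i$ and $t_i'$ conjugating the first of these to the second and third, which solves the equation and proves the claim.

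By Lemma~\ref{lem:cep}, the claim remains true after replacing $G$ by a suitable finitely presented group, and $g$ by its image there. Composing $F\to G$ with the homomorphism from Theorem~\ref{thrm:main} now proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:wp}]
Write $\Gamma=F/N$. If the word problem is solvable, then the clauses $(\Rightarrow w)$ for $w\in N$ and $(w\Rightarrow\bot)$ for $w\notin N$ form a recursive set defining $\{N\}$. Theorem~\ref{thrm:horn} gives $\varphi\colon F\to P_W$ with $\Tr(\varphi)=\{N\}$. In particular $P_W$ is non-trivial, so $\ker\varphi$ is a trace. Thus $\varphi(F)\cong\Gamma$, and every proper normal subgroup of $P_W$ meets $\varphi(F)$ trivially.

The converse is part of \cite[Proposition~A.4]{FFWZ}. Briefly, assuming $\Gamma\ne\{1\}$, an element of $\Gamma$ is non-trivial if and only if it normally generates $P$, so both the trivial and the non-trivial words can be enumerated.
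\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monster}]
We write down three recursively enumerable systems of equations and inequations, in disjoint finite alphabets, each of which holds in some group.

First, non-sofic groups exist, by a theorem of OpenAI; see also \cite{FF26}. By the definition of soficity, such a group has a finite subset whose partial multiplication table admits no sufficiently good approximation by permutations. Take the equations in this table, together with inequations saying that the elements of the subset are distinct. No sofic group contains a solution.

Second, let $I$ and $I'$ be disjoint, recursively enumerable, recursively inseparable sets of positive integers. Take $[x,x^{t^n}]=1$ for $n\in I$ and $[x,x^{t^n}]\ne1$ for $n\in I'$. This holds in the semidirect product with $\Z$ of the right-angled Artin group on generators $x_i$ ($i\in\Z$) where $x_i$ and $x_j$ commute when $|i-j|\in I$. No finitely generated group with solvable word problem contains a solution.

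Third, take all the equations and inequations that hold among a finite set of generators of Thompson's group $V$, which has solvable word problem and contains every finite group.

The union of the three systems holds in a direct product, so as a set of Horn clauses it defines a non-empty family. By Theorem~\ref{thrm:horn} there is a non-trivial $P=P_W$ such that every non-trivial quotient of $P$ contains a solution to all three systems. For the last statement, Mann and Su \cite{MS63} proved that on a given closed connected manifold, $(\Z/2)^r$ can only act faithfully for boundedly many $r$. Hence no non-trivial quotient of $P$ acts faithfully.
\end{proof}

Let us end with the question that we could not answer. The proof of Proposition~\ref{prop:PW} shows that our non-trivial examples are amalgamated products, over $\Z^2$, of a quotient of $B$ with a trefoil group. All the relations we are able to impose lie in the first factor, so a positive answer would seem to need a different construction.

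\begin{question}\label{quest:simple}
Does every finitely generated group with solvable word problem embed in a simple group with two generators and two relators? Does it at least sharply embed, in the sense of \cite{FFWZ}, in a relatively simple one?
\end{question}

\end{document}
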